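\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\rn}{\rr^N}
\newcommand{\gm}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pl}{\partial}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Continuity and Discontinuity of Bounded Solutions to Logarithmic and Very Fast Diffusion Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that all locally bounded weak solutions to $u_t=\dvg(u^{m-1}Du)$, $m\le0$, are continuous if and only if $N=1$ or $m\le-1$. In particular, the logarithmic diffusion equation has bounded, discontinuous weak solutions in every dimension $N\ge2$. At any point of discontinuity the solution is modelled on an entire solution to the obstacle problem. As a consequence, at each time level such points form a set of dimension at most $N-1$. This bound holds for all locally bounded distributional solutions, and is optimal in that class.
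\vskip.2truecm
\noindent{\bf AMS Subject Classification (2020):} Primary 35K67, 35B65; Secondary 35R35
\vskip.2truecm
\noindent{\bf Key Words}: Logarithmic diffusion, very fast diffusion, continuity, obstacle problem, Hausdorff dimension.
\end{abstract}

\section{Introduction}\label{S:intro}
Given an open set $E\subset\rn$ and $T>0$, write $E_T=E\times(0,T)$. We study the singular parabolic equations
\begin{equation}\label{Eq:1:1}
u_t-\Delta\Phi(u)=0\quad\text{ in }\ E_T,\qquad
\Phi(s)=\begin{cases}\ln s&\text{if }\ m=0,\\[2pt] \dfrac{s^m-1}m&\text{if }\ m<0.\end{cases}
\end{equation}
Thus $\Phi'(s)=s^{m-1}$, the function $\Phi$ is increasing and concave, and $\Phi(0+)=-\infty$.

A function $u\in L^\infty_{\loc}(E_T)$, positive almost everywhere, is a \emph{distributional solution} if $\Phi(u)\in L^1_{\loc}(E_T)$ and
\[
\iint_{E_T}\big[u\vp_t+\Phi(u)\Delta\vp\big]\,dxdt=0\qquad\text{for all }\ \vp\in C^\infty_o(E_T).
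\]
It is a \emph{weak solution} if in addition
\begin{equation}\label{Eq:1:2}
u\in C_{\loc}\big(0,T;L^2_{\loc}(E)\big),\qquad \Phi(u)\in L^2_{\loc}\big(0,T;W^{1,2}_{\loc}(E)\big).
\end{equation}
For $m=0$ this is the class used in \cite{DGL,liao}. Local boundedness is part of both definitions.

By the equation, $t\mapsto u(\cdot,t)$ has a representative which is weakly$^*$ continuous in $L^\infty_{\loc}(E)$. We always use it, so that $u(\cdot,t)$ is defined for every $t$.

Let $u^*(z)$ and $u_*(z)$ be the essential upper and lower limits of $u$ at $z=(x,t)$. The \emph{set of discontinuity} of $u$ and its time sections are
\[
S=S(u)=\{z\in E_T:\ u_*(z)<u^*(z)\},\qquad S_t=\{x\in E:\ (x,t)\in S\}.
\]
The function $u$ has a continuous representative exactly when $S$ is empty. Our main result is the following.

\begin{theorem}\label{Thm:1}
If $N=1$, or if $m\le-1$, every weak solution to \eqref{Eq:1:1} is continuous. If $N\ge2$ and $-1<m\le0$, there exist bounded weak solutions which are not continuous.
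\end{theorem}

The examples have some further properties.

\begin{theorem}\label{Thm:2}
Let $m\le0$ and $k\in\{1,\dots,N\}$. There are a ball $E$ centered at the origin, times $0<T_*<T$, and a bounded distributional solution $u$ in $E_T$ such that
\[
S=\{x\in E:\ x_1=\dots=x_k=0\}\times\{T_*\}.
\]
If $k\ge2$ and $m>-1$, then $u$ is a weak solution. If $k\ge2$ and $m=0$, then also $\ln u\in L^q(E_T)$ for all $q<\infty$, and $|D\ln u|\in L^p(E_T)$ for all $p<k+2$.
\end{theorem}

In these examples a region where $u$ is close to a positive constant is emptied from outside, faster than diffusion can lower the values of $u$ in its interior. The next theorem says that every discontinuity arises in this way.

\begin{theorem}\label{Thm:3}
Let $u$ be a distributional solution to \eqref{Eq:1:1}. Let $(x_o,t_o)\in S$, and set $\mu=u^*(x_o,t_o)>0$.
\begin{itemize}
\item[(i)] For every $t<0$ we have $u(x_o+\rho\,\cdot\,,t_o+\rho^2t)\to\mu$ in $L^1_{\loc}(\rn)$ as $\rho\to0$.
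\item[(ii)] Every sequence $\rho_j\to0$ has a subsequence along which
\[
u(x_o+\rho_j\,\cdot\,,t_o)\to\mu\chi_K\quad\text{ in }\ L^1_{\loc}(\rn).
\]
Here $K$ is the zero set of a function $\psi\ge0$ which solves $\Delta\psi=\mu\chi_{[\psi>0]}$ in $\rn$. It is closed and convex, possibly with empty interior, and $0\in\pl K$.
\end{itemize}
Moreover, for every $t\in(0,T)$ the Hausdorff dimension of $S_t$ is at most $N-1$.
\end{theorem}

The case $k=1$ of Theorem~\ref{Thm:2} shows that the value $N-1$ is attained. More can be said if the gradient is integrable. We write $B_\rho(y)$ for the ball of radius $\rho$ and center $y$, and $Q_\rho(y,s)=B_\rho(y)\times(s-\rho^2,s]$. The center is omitted when it is the origin.

\begin{corollary}\label{Cor:1}
Let $u$ be a distributional solution with $|D\Phi(u)|\in L^p_{\loc}(E_T)$ for some $p>1$. Then at every $z_o\in S$
\begin{equation}\label{Eq:1:3}
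\rho^{p-N-2}\iint_{Q_\rho(z_o)}|D\Phi(u)|^p\,dxdt\ \longrightarrow\ \infty\qquad\text{as }\ \rho\to0.
\end{equation}
Hence $S$ is empty if $p\ge N+2$. If $p<N+2$, its parabolic Hausdorff measure of dimension $N+2-p$ is zero.
\end{corollary}

For $m=0$ and $N\ge2$, Theorem~\ref{Thm:2} with $k=N$ shows that no exponent smaller than $N+2$ ensures continuity.

\subsection{Novelty and Significance}
When $m>0$, non-negative, locally bounded weak solutions to $u_t=\dvg(u^{m-1}Du)$ are locally H\"older continuous; see \cite[Appendix~B]{DGV}. These estimates degenerate as $m\to0$. The limiting equation $u_t=\Delta\ln u$ governs the Ricci flow of surfaces when $N=2$. We refer to \cite{vazquez} for the Cauchy problem in the range $m\le0$.

The local theory for $m=0$ has relied on additional assumptions. DiBenedetto, Gianazza and Liao \cite{DGL} proved a Harnack-type inequality, provided $\ln u$ is locally bounded in time with values in $L^p_{\loc}$ for some $p>N+2$. Liao \cite{liao} assumed $|D\ln u|\in L^p_{\loc}$ for some $p>\frac{N+2}2$. He proved continuity at the points where the quantity in \eqref{Eq:1:3} tends to zero, and deduced an estimate on the Hausdorff measure of $S$. He also asked for an example of a bounded solution with a discontinuity. As far as we know, it has remained undecided whether $S$ can be non-empty for a weak solution.

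Theorem~\ref{Thm:1} decides this for all $N$ and all $m\le0$. Theorem~\ref{Thm:3} requires nothing beyond what is needed to write the equation. Corollary~\ref{Cor:1} extends the criterion of \cite{liao} to all $p>1$, and shows that the quantity in \eqref{Eq:1:3} need not be small: continuity follows as soon as it is bounded along one sequence of radii.

Two limitations should be noted. We only treat the prototype equation. Moreover, for weak solutions with $N\ge2$ and $-1<m\le0$, our results place the largest possible dimension of $S_t$ between $N-2$ and $N-1$, without determining it.

Several of our tools are borrowed. Integration in time is the classical way of passing from the Hele-Shaw flow to the obstacle problem \cite{EJ}, and the obstacle problem also describes the limit of the porous medium equation as $m\to\infty$ \cite{CF}. Here it appears for fixed $m$, by blow-up. We subtract a truncation of $u$ from its supremum, and combine the weak Harnack inequality for the resulting super-solution with a backward $L^1$ estimate; Gianazza, Liao and Lukkari \cite{GLL} use this combination at the boundary, for the singular $p$-laplacian. Positivity is obtained from the small perturbation theorem of Savin \cite{savin}, in the parabolic form due to Y.~Wang \cite{wang}.

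Sections~\ref{S:2}--\ref{S:4} contain the preparatory material: an approximation lemma, a positivity estimate, and the analysis of blow-ups. Theorems~\ref{Thm:3}, \ref{Thm:2} and \ref{Thm:1} are then proved in Sections~\ref{S:5}, \ref{S:6} and \ref{S:7}. From now on, \emph{solution} means distributional solution, and $\gm$ is a positive constant which may change from line to line.

\section{Time Integrals and Smooth Approximations}\label{S:2}
For a solution $u$ and $0<s\le t<T$ set
\[
I(x;s,t)=\int_s^t\Phi(u(x,\tau))\,d\tau,\qquad\text{ so that }\qquad\Delta I=u(\cdot,t)-u(\cdot,s).
\]
The map $(s,t)\mapsto I(\cdot\,;s,t)$ is continuous into $L^1_{\loc}(E)$, and $\Delta I$ is locally bounded. By interior elliptic estimates, $I$ has a representative such that $I$ and $DI$ are jointly continuous in $(x,s,t)$. We always use this representative.

For the Cauchy--Dirichlet problem with data between two positive constants, \eqref{Eq:1:1} is uniformly parabolic. In that situation we freely use existence, uniqueness, comparison and interior smoothness of solutions \cite{LSU}.

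\begin{lemma}\label{Lm:approx}
Let $u$ be a solution, and let $B$ be a ball with $\bar B\times[a,b]\subset E_T$. There are smooth, positive, uniformly bounded solutions $u_j$, defined in a neighborhood of $\bar B\times[a,b]$, such that
\begin{itemize}
\item[(i)] $u_j\to u$ in $L^2(B\times(a,b))$, and $u_j(\cdot,t)\to u(\cdot,t)$ weakly$^*$ for every $t\in[a,b]$;
\item[(ii)] the corresponding time integrals satisfy $I_j\to I$ and $DI_j\to DI$, uniformly for $x\in\bar B$ and $a\le s\le t\le b$.
\end{itemize}
\end{lemma}
\begin{proof}
Take a slightly larger cylinder $Q'=B'\times(a',b')$, with $u\le M$ near its closure. Let $u^\eps$ and $f^\eps$ be the mollifications of $u$ and $\Phi(u)$ in space and time, so that $u^\eps_t=\Delta f^\eps$. Set $g^\eps=\Phi^{-1}(f^\eps)$ and $d^\eps=u^\eps-g^\eps$. The function $g^\eps$ is smooth and positive, and Jensen's inequality gives $0\le d^\eps\le M$. Along a sequence $\eps=\eps_j\to0$ we have $d^\eps\to0$ a.e. After a small change of $a'$, we also have $d^\eps(\cdot,a')\to0$ in $L^2(B')$.

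Let $u_j$ solve \eqref{Eq:1:1} in $Q'$, with data $g^\eps$ on the parabolic boundary. Then $0<u_j\le M$. The difference $\zeta=u_j-u^\eps$ satisfies $\zeta_t=\Delta(\Phi(u_j)-f^\eps)$, and $\Phi(u_j)-f^\eps$ vanishes on $\pl B'$. We use the energy identity in $H^{-1}(B')$, as in \cite{brezis}. Since $\zeta=(u_j-g^\eps)-d^\eps$, it gives
\begin{align*}
\frac12\|\zeta(\cdot,t)\|_{H^{-1}}^2&+\int_{a'}^t\!\int_{B'}\big(\Phi(u_j)-\Phi(g^\eps)\big)(u_j-g^\eps)\,dxd\tau\\
&\le\frac12\|d^\eps(\cdot,a')\|^2_{H^{-1}}+\iint_{Q'}\big(\Phi(M)-f^\eps\big)d^\eps\,dxd\tau .
\end{align*}
The right-hand side tends to zero, because $f^\eps$ converges in $L^1$, while $d^\eps$ is bounded and tends to zero a.e. As $\Phi'\ge\Phi'(M)>0$ on $(0,M]$, we obtain (i).

The function $\int_s^t(\Phi(u_j)-f^\eps)d\tau$ vanishes on $\pl B'$ and has Laplacian $\zeta(\cdot,t)-\zeta(\cdot,s)$. Hence it tends to zero in $W^{1,2}_o(B')$, and $I_j\to I$ in $L^1(B')$, uniformly in $s$ and $t$. Since $|\Delta(I_j-I)|\le2M$, interior estimates yield (ii).
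\end{proof}

\begin{lemma}\label{Lm:trunc}
Let $u$ be a solution and $h>0$. Then $v=\max\{u,h\}$ has $Dv\in L^2_{\loc}(E_T)$, and satisfies
\[
v_t\le\Delta\Phi(v)=\dvg\big(\Phi'(v)Dv\big)\quad\text{ weakly in }\ E_T.
\]
If $u_*(z)>0$, then $u$ is smooth near $z$. In particular $u_*=0$ on $S$.
\end{lemma}
\begin{proof}
The functions $v_j=\max\{u_j,h\}$ satisfy this inequality, with coefficients between two positive constants independent of $j$. The energy estimate bounds $Dv_j$ in $L^2_{\loc}$, and we may pass to the limit. If $u\ge h$ near $z$, then $u=v$ is there a bounded weak solution to a uniformly parabolic equation with smooth nonlinearity, and so it is smooth.
\end{proof}

The next lemma is a maximum principle for time integrals.

\begin{lemma}\label{Lm:max}
Let $u$ be a solution, let $B$ be a ball with $\bar B\times[s,s']\subset E_T$, and let $0<h\le\mu$. Let $P$ solve $\Delta P=\mu-u(\cdot,s)$ in $B$, with $P=0$ on $\pl B$. If $\vp\in C^2(B)\cap C(\bar B)$ and $\Delta\vp\le\mu-h$, then
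\[
Z(x,t)=P(x)+\int_s^t\big[\Phi(\mu)-\Phi(u(x,\tau))\big]d\tau-\vp(x)-\big[\Phi(\mu)-\Phi(h)\big](t-s)
\]
attains its maximum over $\bar B\times[s,s']$ on the parabolic boundary.
\end{lemma}
\begin{proof}
By Lemma~\ref{Lm:approx}, $Z$ is a uniform limit of the corresponding functions for smooth positive solutions. So we may assume that $u$ is one of these. Then
\[
\Delta Z\ge h-u,\qquad Z_t=\Phi(h)-\Phi(u).
\]
Suppose that for some $\eps>0$ the function $Z-\eps t$ has a maximum off the parabolic boundary. There $\Delta Z\le0$, hence $u\ge h$ and $Z_t\le0$. This contradicts $Z_t\ge\eps$. We conclude by letting $\eps\to0$.
\end{proof}

\section{A Positivity Estimate from $L^1$ Information}\label{S:3}
We need the following special case of the small perturbation theorem \cite{wang}.

\begin{proposition}\label{Prop:wang}
Let $F$ be a continuous, non-decreasing function on the symmetric $N\times N$ matrices, with $F(0)=0$. Assume that on the set $[\,\|X\|\le\dl\,]$ it is uniformly elliptic and of class $C^2$. There is $c>0$ such that every viscosity solution to $V_t=F(D^2V)$ in $Q_1$ with $|V|\le c$ satisfies $\|D^2V\|\le\dl$ in $Q_{1/2}$. The constant $c$ depends only on $N$, on $\dl$, and on the ellipticity constants and the $C^2$ norm of $F$ on $[\,\|X\|\le\dl\,]$.
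\end{proposition}

Here $\|X\|$ is the operator norm. It is essential in the next statement that only the $L^1$ norm of $\Phi(u)$ appears, since this norm stays bounded under blow-up at a discontinuity.

\begin{proposition}\label{Prop:pos}
There is $\nu=\nu(N,m)>0$ with the following property. Let $u$ be a solution, $h>0$ and $\theta=h^{1-m}$. Assume that $Q=B_\rho(y)\times(s-\theta\rho^2,s)$ has closure in $E_T$, and that
\begin{equation}\label{Eq:3:1}
\frac1{|Q|}\iint_Q\big(\Phi(h)-\Phi(u)\big)_+\,dxdt<\nu h^m.
\end{equation}
Then $u\ge\frac12h$ a.e. in $B_{\rho/8}(y)\times(s-\frac1{64}\theta\rho^2,s)$.
\end{proposition}
\begin{proof}
Since $\Phi(h\sigma)=\Phi(h)+h^m\Phi(\sigma)$, the function $h^{-1}u(y+\rho x,s+\theta\rho^2t)$ is again a solution. Thus we may take $h=\rho=1$ and $(y,s)=(0,0)$. The integrand in \eqref{Eq:3:1} becomes $\Phi(u)_-=\Phi(u)_+-\Phi(u)$. By Lemma~\ref{Lm:approx}, \eqref{Eq:3:1} then holds for the approximations $u_j$ with $j$ large. So we may also assume that $u$ is smooth and positive on $\bar Q_1$.

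By Fubini's theorem, there are $r\in(\frac12,1)$ and $t_1\in(-1,-\frac12)$ such that
\begin{equation}\label{Eq:3:2}
\int_{-1}^0\int_{\pl B_r}\Phi(u)_-\,d\sigma dt+\int_{B_1}\Phi(u(x,t_1))_-\,dx\le\gm\nu.
\end{equation}
Let $v$ solve \eqref{Eq:1:1} in $B_r\times(t_1,0]$, with data $\min\{u,1\}$ on the parabolic boundary. By comparison, $v\le\min\{u,1\}$ and $\inf v>0$. Let $P$ solve $\Delta P=1-v(\cdot,t_1)$ in $B_r$, with $P=0$ on $\pl B_r$, and set
\[
V(x,t)=P(x)-\int_{t_1}^t\Phi(v(x,\tau))\,d\tau .
\]
Then
\[
\Delta V=1-v\ge0,\qquad V_t=-\Phi(1-\Delta V)\ge0 .
\]
Since $V(\cdot,t)$ is subharmonic, Poisson's formula and \eqref{Eq:3:2} give $V\le\gm\nu$ in $Q_{1/4}$. By concavity $0\le1-v\le\min\{1,\Phi(v)_-\}$, and therefore
\[
V\ge P\ge-\gm\|1-v(\cdot,t_1)\|_{L^N(B_r)}\ge-\gm\nu^{\frac1N}.
\]
The function $V$ is a classical solution to $V_t=F(D^2V)$ in $Q_{1/4}$, where
\[
F(X)=-\Phi\big(\max\{1-\tr X,\kappa\}\big),\qquad\kappa=\min\{\tfrac14,\inf v\}.
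\]
For $\|X\|\le\frac1{2N}$ this function does not depend on $\kappa$, and it is smooth and uniformly elliptic. If $\nu=\nu(N,m)$ is small, Proposition~\ref{Prop:wang} applies to $16V(\frac x4,\frac t{16})$, and gives $\Delta V\le\frac12$ in $Q_{1/8}$. Hence $u\ge v\ge\frac12$ there.
\end{proof}

\section{A Blow-Up Lemma}\label{S:4}
Let $\mu>0$. We call $\{u_j\}$ a \emph{tangent sequence at level $\mu$} if $u_j$ is a solution in $B_{R_j}\times(-R_j^2,R_j^2)$ with $R_j\to\infty$, and there are numbers $\mu_j$ such that
\[
u_j\le\mu_j\ \text{ a.e.},\qquad\mu_j\to\mu,\qquad u_j^*(0,0)\to\mu .
\]
For such a sequence set
\[
\Psi_j(x;s,t)=\int_s^t\big[\Phi(\mu_j)-\Phi(u_j(x,\tau))\big]d\tau .
\]
This function is continuous, non-negative and non-decreasing in $t$, and
\begin{equation}\label{Eq:4:1}
\Delta\Psi_j(\cdot\,;s,t)=u_j(\cdot,s)-u_j(\cdot,t).
\end{equation}
We shall use the following consequence of the elliptic Harnack inequality and of interior estimates. If a sequence of non-negative functions on $B_{R_j}$ has uniformly bounded Laplacians and is bounded at the origin, then it is precompact in $C^1_{\loc}(\rn)$.

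\begin{lemma}\label{Lm:blow}
Let $\{u_j\}$ be a tangent sequence at level $\mu$.
\begin{itemize}
\item[(i)] $u_j(\cdot,t)\to\mu$ in $L^1_{\loc}(\rn)$, uniformly for $t$ in compact subsets of $(-\infty,0)$.
\item[(ii)] There are a subsequence and a function $\psi\ge0$ such that, for every $s<0$, $\Psi_j(\cdot\,;s,0)\to\psi$ in $C^1_{\loc}(\rn)$. Moreover $\psi(0)=0$ and $\Delta\psi=\mu\chi_{[\psi>0]}$. The set $K=[\psi=0]$ is convex, and $u_j(\cdot,0)\to\mu\chi_K$ in $L^1_{\loc}(\rn)$.
\item[(iii)] If along this subsequence $(x_j,0)\in S(u_j)$, $u_j^*(x_j,0)\to\mu$ and $x_j\to\bar x$, then $\bar x\in\pl K$.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{Step 1: proof of (i).} Let $v_j=\max\{u_j,\frac12\mu\}$ and $y_j=\mu_j-v_j$. By Lemma~\ref{Lm:trunc}, for large $j$ the function $y_j$ is a non-negative weak super-solution to a linear equation in divergence form, whose coefficient lies between $\Phi'(2\mu)$ and $\Phi'(\frac12\mu)$. For $R>1$ and $0<\dl<\frac12$, the weak Harnack inequality \cite{trudinger} gives
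\[
\int_{-R^2}^{-2\dl}\int_{B_R}y_j\,dxdt\le\gm\operatorname*{ess\,inf}_{B_R\times(-\dl,\dl)}y_j\le\gm\big(\mu_j-u_j^*(0,0)\big),
\]
with $\gm$ independent of $j$. Hence $y_j\to0$ in $L^1_{\loc}(\rn\times(-\infty,0))$.

Next, let $0\le\eta\in C_o^\infty(\rn)$. Since $0\le\Phi(\mu_j)-\Phi(v_j)\le\gm y_j$, Lemma~\ref{Lm:trunc} yields the backward estimate
\[
\int y_j(x,t)\eta\,dx\le\int y_j(x,t')\eta\,dx+\gm\int_t^{t'}\!\!\int y_j|\Delta\eta|\,dxd\tau
\]
for a.e. $t<t'$. Fix $s<s'<0$, take $t\in(s,s')$, and average over $t'\in(s',\frac12s')$. As $0\le\mu_j-u_j\le3y_j$ for large $j$, the integral $\int(\mu_j-u_j(x,t))\eta\,dx$ tends to zero, uniformly for a.e. $t\in(s,s')$. By weak$^*$ continuity the same holds for every such $t$.

\emph{Step 2: if $s<s'<0$, then $\Psi_j(\cdot\,;s,s')\to0$ in $C^1_{\loc}(\rn)$.} Suppose that $\Psi_j(0;s,s')\ge c>0$ along a subsequence. Choose $s_j\in(s,s']$ with $\Psi_j(0;s,s_j)=c$. By \eqref{Eq:4:1} and Step~1, every limit of $\Psi_j(\cdot\,;s,s_j)$ is a non-negative harmonic function in $\rn$. Thus $\Psi_j(\cdot\,;s,s_j)\to c$ locally uniformly.

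Let $0<\dl<\frac12\mu$ and $\vp=\frac\dl{2N}|x|^2$, and take $R$ so large that $\vp>c$ on $\pl B_R$. Apply Lemma~\ref{Lm:max} in $B_R\times[s,s_j]$, with $\mu_j$ in place of $\mu$ and $h=\mu_j-\dl$. By Step~1 the corresponding functions $P_j$ tend to zero uniformly. On $\pl B_R$ we have $\Psi_j(\cdot\,;s,t)\le\Psi_j(\cdot\,;s,s_j)<\vp$ for large $j$. Hence $Z\le o(1)$ on the parabolic boundary. Evaluating $Z$ at $(0,s_j)$ and letting $j\to\infty$, we find
\[
c\le\big[\Phi(\mu)-\Phi(\mu-\dl)\big]|s|,
\]
which is false for small $\dl$. Therefore $\Psi_j(0;s,s')\to0$. Every limit of $\Psi_j(\cdot\,;s,s')$ is then harmonic, non-negative and zero at the origin, and so vanishes identically.

\emph{Step 3: $\Psi_j(0;-1,0)\to0$.} For any integers $i_j\ge0$, the functions $u_j(2^{-i_j}x,4^{-i_j}t)$ again form a tangent sequence, with the same $\mu_j$. Since Step~2 applies to all these sequences,
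\[
\omega_j=\sup_{i\ge0}\,4^i\,\Psi_j(0;-4^{-i},-4^{-i-1})\to0 .
\]
Summing over $i$, and using the continuity of $\Psi_j$, we get $\Psi_j(0;-1,0)\le\frac43\omega_j$.

\emph{Step 4: proof of (ii).} By Step~3, a subsequence of $\Psi_j(\cdot\,;-1,0)$ converges in $C^1_{\loc}$ to some $\psi\ge0$ with $\psi(0)=0$. By Step~2, $\Psi_j(\cdot\,;s,0)$ has the same limit for every $s<0$. By \eqref{Eq:4:1} and Step~1,
\begin{equation}\label{Eq:4:2}
u_j(\cdot,0)\to\mu-\Delta\psi\quad\text{weakly}^*,\qquad\text{ and so }\quad0\le\Delta\psi\le\mu .
\end{equation}
Let $B$ be a ball centered at a point where $\psi>0$. For $0\le\dl<\frac12\mu$, let $\vp_\dl$ solve $\Delta\vp_\dl=\mu-2\dl$ in $B$, with $\vp_\dl=\psi$ on $\pl B$. If $B$ is small, then $\vp_\dl\ge\vp_0\ge0$.

For $\dl>0$ and $j$ large, apply Lemma~\ref{Lm:max} in $B\times[s,0]$, with $\mu_j$ in place of $\mu$, $h=\dl$ and $\vp=\vp_\dl$. As in Step~2, $Z\le o(1)$ on the parabolic boundary. In the limit
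\[
\psi\le\vp_\dl+\big[\Phi(\mu)-\Phi(\dl)\big]|s|\quad\text{ in }\ B.
\]
Letting first $s\to0$ and then $\dl\to0$ gives $\psi\le\vp_0$. The opposite inequality follows from $\Delta\psi\le\mu$. Thus $\Delta\psi=\mu$ in $[\psi>0]$. Since $\psi\in W^{2,2}_{\loc}$, we also have $\Delta\psi=0$ a.e. in $K$.

Non-negative entire solutions to $\Delta\psi=\mu\chi_{[\psi>0]}$ are convex, by a theorem of Caffarelli \cite{caffarelli}; see also \cite[Chapter~5]{PSU}. Hence $K$ is convex. Finally, the limit in \eqref{Eq:4:2} is $\mu\chi_K$. The convergence is strong in $L^1_{\loc}$, because $0\le u_j\le\mu_j$ and $\mu_j\to\mu$.

\emph{Step 5: proof of (iii).} The translates $u_j(x_j+x,t)$ form a tangent sequence. Step~3 then gives $\Psi_j(x_j;-1,0)\to0$, that is, $\bar x\in K$.

Suppose that $\psi=0$ in some ball $B_\rho(\bar x)$. We may assume $\mu^{1-m}\rho^2<1$. Since
\[
\int_{-1}^0\int_{B_\rho(\bar x)}\big(\Phi(\mu_j)-\Phi(u_j)\big)_+dxdt=\int_{B_\rho(\bar x)}\Psi_j(x;-1,0)\,dx\to0,
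\]
condition \eqref{Eq:3:1} holds for large $j$, with $h=\mu_j$ and $(y,s)=(\bar x,0)$. Fix such a $j$, with $x_j\in B_{\rho/8}(\bar x)$. As $\Phi(u_j)$ is locally integrable, \eqref{Eq:3:1} still holds for all small $s>0$. By Proposition~\ref{Prop:pos}, $u_j\ge\frac12\mu_j$ in a full neighborhood of $(x_j,0)$. By Lemma~\ref{Lm:trunc}, this contradicts $(x_j,0)\in S(u_j)$.
\end{proof}

\section{The Proof of Theorem~\ref{Thm:3} and of Its Corollary}\label{S:5}
\subsection{The Blow-Ups}\label{S:5:1}
Let $(x_o,t_o)\in S$, $\mu=u^*(x_o,t_o)$ and $\rho_j\to0$. The functions
\[
u_j(x,t)=u(x_o+\rho_jx,t_o+\rho_j^2t)
\]
form a tangent sequence at level $\mu$, with $R_j=\rho_j^{-1/2}$. Lemma~\ref{Lm:blow}, with $x_j=0$, gives (i) and (ii) of Theorem~\ref{Thm:3}.

\subsection{The Dimension of the Time Sections}
Let $K$ be closed and convex, with $0\in K$. The nearest point projection onto $K\cap\bar B_1$ is $1$-Lipschitz, and the image of $\pl B_2$ contains $\pl K\cap\bar B_1$. Hence, for $\lambda\in(0,1)$, the set $\pl K\cap\bar B_1$ can be covered by at most $\gm(N)\lambda^{1-N}$ balls of radius $\frac14\lambda$. Fix $d>N-1$, and then $\lambda$ so small that $\gm(N)\lambda^{1-N}\le\lambda^{-d}$.

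We claim that for every $\mu>0$ there is $\eta=\eta(\mu)\in(0,1)$ with the following property. Let $u\le\mu+\eta$ be a solution in $B_{1/\eta}\times(-\eta^{-2},\eta^{-2})$, and suppose that
\[
A=\{x\in\bar B_1:\ (x,0)\in S(u),\ \ u^*(x,0)\ge\mu-\eta\}
\]
contains the origin. Then $A$ can be covered by at most $\lambda^{-d}$ balls of radius $\frac12\lambda$.

Indeed, counterexamples with $\eta_j\to0$ would form a tangent sequence. By Lemma~\ref{Lm:blow}(iii), along a subsequence the corresponding sets $A_j$ would eventually lie within distance $\frac14\lambda$ of $\pl K\cap\bar B_1$. They would then admit the required covering, a contradiction.

Countably many of the intervals $(\mu-\eta(\mu),\mu+\eta(\mu))$ cover $(0,\infty)$. Denote them by $(\mu_i-\eta_i,\mu_i+\eta_i)$. Fix $t_o\in(0,T)$, and let $A_{i,l}$ be the set of those $x\in S_{t_o}$ for which
\[
u^*(x,t_o)\ge\mu_i-\eta_i,\qquad u\le\mu_i+\eta_i\ \text{ a.e. in }\ B_{1/l}(x)\times(t_o-l^{-2},t_o+l^{-2})\subset E_T.
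\]
These sets cover $S_{t_o}$. Let $x\in A_{i,l}$ and $\rho\le\eta_i/l$. By the claim and by scaling, $A_{i,l}\cap\bar B_\rho(x)$ is covered by at most $\lambda^{-d}$ balls of radius $\lambda\rho$, centered in $A_{i,l}$. Iterating, it is covered by at most $\lambda^{-nd}$ balls of radius $\lambda^n\rho$, for every $n$.

So each $A_{i,l}$ has Hausdorff dimension at most $d$, and the same holds for $S_{t_o}$. Since $d>N-1$ was arbitrary, Theorem~\ref{Thm:3} is proved.\qed

\subsection{The Proof of Corollary~\ref{Cor:1}}
Take any sequence $\rho_j\to0$, let $u_j$ be as in \S~\ref{S:5:1}, and pass to the subsequence given by Lemma~\ref{Lm:blow}. Since $0\in\pl K$, the number $c=\int_{B_1}|D\psi|dx$ is positive. For every $\dl\in(0,1)$
\[
c=\lim_{j\to\infty}\int_{B_1}|D\Psi_j(x;-\dl,0)|\,dx\le(\dl|B_1|)^{1-\frac1p}\liminf_{j\to\infty}\|D\Phi(u_j)\|_{L^p(Q_1)}.
\]
Letting $\dl\to0$ shows that the lower limit is infinite. This proves \eqref{Eq:1:3}.

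If $p\ge N+2$, the quantity in \eqref{Eq:1:3} tends to zero at every point, so $S$ is empty. Let $p<N+2$, let $U$ be an open set with compact closure in $E_T$, and let $L>0$. By \eqref{Eq:1:3} and Vitali's covering lemma, the parabolic Hausdorff measure of dimension $N+2-p$ of $S\cap U$ is at most $\gm L^{-1}\|D\Phi(u)\|^p_{L^p(U)}$. It remains to let $L\to\infty$.\qed

\section{The Proof of Theorem~\ref{Thm:2}}\label{S:6}
We construct a radial solution in the unit ball $B_1$ of $\rr^k$, and then regard it as a function on $\rn$, independent of the other variables. The boundary values are lowered in stages. Each stage ends when a prescribed level of the solution reaches a prescribed radius, so the time $T_*$ is determined by the construction itself.

\subsection{Preliminaries}
For $j=0,1,2,\dots$ set
\[
r_j=2^{-j},\qquad L_j=-\Phi(r_j^2),\qquad
a_j=\begin{cases}r_j&\text{if }\ k=1,\\ (j+1)r_j^2&\text{if }\ k\ge2,\end{cases}
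\]
and
\[
H_j=\Lambda(j+1)^2L_{j+1}\frac{a_j}{r_j^2},
\]
where $\Lambda\ge2$ is to be chosen. We have $L_0=0$, $L_{j+1}>1$ and $H_j\ge2L_{j+1}$. Both $\{L_j\}$ and $\{H_j\}$ are increasing.

We write $w=-\Phi(u)$. We shall choose times $0=t_0<t_1<\dots$ and solve \eqref{Eq:1:1} with
\begin{equation}\label{Eq:6:1}
u(\cdot,0)=1\ \text{ in }B_1,\qquad w=H_j\ \text{ on }\pl B_1\times(t_j,t_{j+1}).
\end{equation}
As long as finitely many stages are involved, the problem is uniformly parabolic. Its solution is radial and smooth in the open ball, and $0<u\le1$.

The boundary values of $u$ do not increase in time. Comparison with translates in time therefore gives $u_t\le0$, that is, $\Delta w\ge0$. Consequently, with $r=|x|$,
\begin{equation}\label{Eq:6:2}
r^{k-1}w_r\ \text{ is non-negative and non-decreasing in }r .
\end{equation}
In particular $u$ is non-increasing in both $r$ and $t$.

\subsection{The Induction}
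Suppose that $t_0,\dots,t_j$ have been chosen, and that
\begin{equation}\label{Eq:6:3}
w(r_j,t_j)=L_j .
\end{equation}
For $j=0$ this holds by the initial condition. Continue the solution past $t_j$ with boundary value $w=H_j$. Let $t_{j+1}$ be the first time at which $w(r_{j+1},t)=L_{j+1}$. Since $w(r_{j+1},t_j)\le L_j<L_{j+1}$, we have $t_{j+1}>t_j$.

To see that $t_{j+1}$ is finite, let $t_j<t<t_{j+1}$ and $W=\int_{t_j}^tw\,d\tau$. By \eqref{Eq:6:3},
\[
\Delta W=u(\cdot,t_j)-u(\cdot,t)\le\chi_{B_{r_j}}+r_j^2 .
\]
Integrating in the radial variable,
\begin{align*}
(H_j-L_{j+1})(t-t_j)&\le W(1)-W(r_{j+1})\\
&\le\int_0^1s^{1-k}\int_0^s\big(\chi_{[r<r_j]}+r_j^2\big)r^{k-1}\,dr\,ds\le\gm a_j .
\end{align*}
Hence $t_{j+1}$ is finite, \eqref{Eq:6:3} holds for $j+1$, and
\begin{equation}\label{Eq:6:4}
t_{j+1}-t_j\le\gm\frac{a_j}{H_j}=\frac{\gm\,r_j^2}{\Lambda(j+1)^2L_{j+1}},
\end{equation}
where $\gm=\gm(k)$. In particular $T_*=\lim t_j$ is finite. By \eqref{Eq:6:3} and monotonicity,
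\begin{equation}\label{Eq:6:5}
u\le r_j^2\qquad\text{for }\ |x|\ge r_j,\quad t_j\le t<T_* .
\end{equation}

\subsection{A Lower Bound at the Origin}
Let $h_j=u(\frac34r_j,t_j)$, so that $h_0=1$. Take a smooth $\eta\ge0$, supported in the annulus $\frac34r_{j+1}<|x|<r_{j+1}$, with $\int\eta\,dx=1$ and $\int|\Delta\eta|dx\le\gm r_j^{-2}$. On this annulus
\[
u(\cdot,t_j)\ge h_j,\qquad u(\cdot,t_{j+1})\le h_{j+1},\qquad0\le w\le L_{j+1}\ \text{ for }\ t\le t_{j+1}.
\]
The equation and \eqref{Eq:6:4} now give
\[
h_j-h_{j+1}\le\int\big[u(x,t_j)-u(x,t_{j+1})\big]\eta\,dx=\int_{t_j}^{t_{j+1}}\!\!\int w\Delta\eta\,dxdt\le\frac{\gm(k)}{\Lambda(j+1)^2}.
\]
Fix $\Lambda$ so large that the sum over $j$ of the right-hand sides is at most $\frac12$. Then $h_j\ge\frac12$ for all $j$, and so
\begin{equation}\label{Eq:6:6}
u\ge\tfrac12\qquad\text{for }\ |x|\le\tfrac34r_j,\quad0\le t\le t_j .
\end{equation}

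\subsection{Integrability}
For $t_j<t<t_{j+1}$ we have $0\le w\le H_j$. Thus by \eqref{Eq:6:4}
\begin{equation}\label{Eq:6:7}
\int_0^{T_*}\!\!\int_{B_1}w^q\,dxdt\le\gm\sum_jH_j^{q-1}a_j .
\end{equation}
For $q=1$ the series converges for all $k$ and $m$.

Assume now that $k\ge2$. Then $H_j\le\gm(j+1)^44^{|m|j}$. So the series converges for $q=2$ if $m>-1$, and for every $q$ if $m=0$. Since $w(\cdot,t)$ is non-negative and subharmonic, Caccioppoli's inequality gives
\[
\int_{B_{1/2}}|Dw|^2dx\le\gm\int_{B_1}w^2dx .
\]
Therefore $|Dw|\in L^2(B_{1/2}\times(0,T_*))$ if $m>-1$.

Finally, let $k\ge2$, $m=0$ and $t_j<t<t_{j+1}$. For $r\le\frac12$, \eqref{Eq:6:2} gives $rw_r(r,t)\le\gm\int_r^{2r}w_r\,ds\le\gm H_j$. Extend $u$ by $1$ to negative times. By \eqref{Eq:6:6}, the equation is uniformly parabolic for $|x|\le\frac34r_{j+1}$ and $t\le t_{j+1}$. The interior gradient estimate then gives $|Dw|\le\gm/r_j$ for $|x|\le r_{j+2}$. Altogether
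\[
|Dw|\le\frac{\gm H_j}{|x|+r_j}\qquad\text{in }\ B_{1/2}\times(t_j,t_{j+1}).
\]
By \eqref{Eq:6:4} we have $t_{j+1}-t_j\le\gm r_j^2$. Hence for $k<p<k+2$
\[
\int_0^{T_*}\!\!\int_{B_{1/2}}|Dw|^p\,dxdt\le\gm\sum_j(j+1)^{4p}\,r_j^{k+2-p}<\infty .
\]

\subsection{The Proof Concluded}
It remains to continue $u$ past $T_*$. Let $g>0$ solve
\[
\big(\Phi(g)\big)''=\frac g{1-m},\qquad g(0)=1,\quad g'(0)=0
\]
on an interval $[-\rho_o,\rho_o]$, with $0<\rho_o\le\frac12$. Let $E$ be the ball $B_{\rho_o}$ of $\rn$, let $T=T_*+1$, and set
\[
u(x,t)=(t-T_*)^{\frac1{1-m}}g(x_1)\qquad\text{for }\ T_*\le t<T .
\]
This is a classical solution for $t>T_*$. If $m<0$, then
\[
|\Phi(u)|+|D\Phi(u)|\le\gm(t-T_*)^{\frac m{1-m}} .
\]
The right-hand side is always integrable, and it is square integrable when $m>-1$. If $m=0$, then $D\ln u$ is bounded for $t>T_*$, and $|\ln u|\le\gm+|\ln(t-T_*)|$.

By \eqref{Eq:6:5} and the last formula for $u$, we have $u(\cdot,t)\to0$ in $L^2(E)$ as $t\to T_*$ from either side. Hence $u\in C(0,T;L^2(E))$, and $u$ is a solution in the whole of $E_T$, with the stated integrability.

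The solution is smooth for $t\ne T_*$. By \eqref{Eq:6:5} it is continuous at $(x,T_*)$ whenever $(x_1,\dots,x_k)\ne0$. At the remaining points $u_*=0$, whereas $u^*\ge\frac12$ by \eqref{Eq:6:6}.\qed

\section{The Proof of Theorem~\ref{Thm:1}}\label{S:7}
The second assertion is the case $k=2$ of Theorem~\ref{Thm:2}. For the first one, let $u$ be a weak solution, and fix $(x_o,t_o)\in E_T$.

\subsection{The Case $m\le-1$}
Fix a small $\rho>0$. For $h\in(0,1)$ and $\theta=h^{1-m}$, let $Q$ be the cylinder of Proposition~\ref{Prop:pos}, with $(y,s)=(x_o,t_o+\frac1{128}\theta\rho^2)$. Since $\Phi(h)<0$, H\"older's inequality gives
\[
\frac{h^{-m}}{|Q|}\iint_Q\big(\Phi(h)-\Phi(u)\big)_+dxdt\le\gm\rho^{-\frac{N+2}2}h^{-\frac{1+m}2}\|\Phi(u)\|_{L^2(Q)} .
\]
The power of $h$ on the right is at most $1$. The norm tends to zero with $h$, because $|Q|\to0$. Hence \eqref{Eq:3:1} holds for small $h$, and $u\ge\frac12h$ near $(x_o,t_o)$. By Lemma~\ref{Lm:trunc}, $u$ is smooth there.

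\subsection{The Case $N=1$}
For small $\tau>0$ consider the flux across $x$ during a time interval of length $\tau$,
\[
Y_\tau(x,t)=I_x(x;t,t+\tau),\qquad\text{ so that }\qquad\pl_xY_\tau=u(\cdot,t+\tau)-u(\cdot,t).
\]
If $u$ is smooth and positive, then
\[
\pl_tY_\tau=\pl_x\big[\Phi(u(\cdot,t+\tau))-\Phi(u(\cdot,t))\big]=\pl_x(a\,\pl_xY_\tau)
\]
for a smooth, positive coefficient $a$. So on any rectangle $|Y_\tau|$ attains its maximum on the parabolic boundary. By Lemma~\ref{Lm:approx}(ii), this remains true for every solution. We use it on a rectangle $[x_-,x_+]\times[t_1,t_o-\tau]$, chosen as follows.

By \eqref{Eq:1:2} and Fubini's theorem, we can pick $x_-<x_o<x_+$ close to $x_o$, such that $\Phi(u)_x(x_\pm,\cdot)\in L^2_{\loc}(0,T)$ and
\[
I_x(x_\pm;s,t)=\int_s^t\Phi(u)_x(x_\pm,\sigma)\,d\sigma
\]
for all rational $s$ and $t$. By continuity this holds for all $s$ and $t$. H\"older's inequality and the absolute continuity of the integral give $Y_\tau(x_\pm,t)=o(\sqrt\tau)$, locally uniformly in $t$.

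Next, let $t_1<t_o$ be a Lebesgue point of $t\mapsto\|\Phi(u)_x(\cdot,t)\|_{L^2(x_-,x_+)}$. Then $\|Y_\tau(\cdot,t_1)\|_{L^2(x_-,x_+)}\le\gm\tau$ for small $\tau$. Since $Y_\tau(\cdot,t_1)$ is Lipschitz continuous, uniformly in $\tau$, interpolation gives $|Y_\tau(\cdot,t_1)|\le\gm\tau^{2/3}$ on $[x_-,x_+]$. The maximum principle now yields
\begin{equation}\label{Eq:7:1}
\sup_{x_-\le x\le x_+}|I_x(x;t_o-\tau,t_o)|=o(\sqrt\tau)\qquad\text{as }\ \tau\to0 .
\end{equation}

Suppose that $(x_o,t_o)\in S$, and form the tangent sequence of \S~\ref{S:5:1}. By \eqref{Eq:7:1},
\[
\pl_x\Psi_j(x;-1,0)=-\frac1{\rho_j}I_x(x_o+\rho_jx;t_o-\rho_j^2,t_o)\to0 .
\]
So the limit $\psi$ in Lemma~\ref{Lm:blow} is constant, and therefore zero. Then $K=\rr$, which contradicts $0\in\pl K$. Hence $S$ is empty.\qed

\end{document}
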